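\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Ord}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Dl}{\underline\Delta}

\title{On the Sharp Universality of the Basic Trust-Region Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sirotenko proved that the basic trust-region method adapts to H\"older continuity of the Hessian on convex problems. He obtained the optimal nonconvex rate by changing the acceptance ratio and solving the subproblems exactly. We strengthen both results while keeping the quadratic model, the classical ratio and the classical radius update. Let $q$ be the order of smoothness, so that $q=3$ means a Lipschitz Hessian and $q=4$ a Lipschitz third derivative. First, on convex problems his basic method needs $\Ord(\eps^{-1/(q-1)})$ iterations for every $q\in[2,4]$. The best exponent thus drops from $1/2$ to $1/3$. Second, no change of the ratio is needed for nonconvex problems. If conjugate gradients are stopped at a suitable residual, the basic method attains the optimal bound $\Ord(\eps^{-q/(q-1)})$ for $q\in[2,3]$, in place of the classical $\Ord(\eps^{-2})$. It also keeps the convex bound and the local Newton rate, and with eigenvector steps it finds second-order stationary points. No problem constant is an input. Third, the convex bound is sharp for every $q\in[2,4]$, and the range cannot be extended: with exact solves and the standard radius rule, $\Omega(\eps^{-1/3})$ iterations may be needed however smooth the objective is.
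\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}
\min_{x\in\R^n}f(x),\qquad f_\star:=\inf f>-\infty, \tag{P}
\end{equation}
for a twice continuously differentiable function $f$. Smoothness is measured by one number $q$. For $q=2+\nu\in[2,3]$ the Hessian is $\nu$-H\"older continuous, and for $q=3+\nu\in(3,4]$ the third derivative is.

Following \cite{Sir}, a method is \emph{universal} in a regime if it attains that regime's $q$-dependent rate for all $q\in[2,3]$ without being given $q$ or the H\"older constant. The rates are $\Ord(\eps^{-1/(q-1)})$ for the function gap under convexity, $\Ord(\eps^{-q/(q-1)})$ for the gradient norm without convexity, and the Newton rate near a nondegenerate minimizer. Following \cite{DMN}, a method is \emph{super-universal} under convexity if the first rate holds for all $q\in[2,4]$.

We show that the basic trust-region method \cite{CGT00} has all these properties at once, provided that its subproblems are not solved too accurately. We also determine where its adaptivity under convexity ends.

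\paragraph{Related literature}
Our starting point is the work of Sirotenko \cite{Sir}. It proves convex and local universality of the basic method, for which the nonconvex bound remains $\Ord(\eps^{-2})$. Universality in all three regimes is proved there for UniCAT, which uses exact solves and the modified ratio of Hamad and Hinder \cite{HH}. Three limitations are named: the exact solves, the lack of higher-order adaptivity, and the restriction to first-order stationarity.

With exact solves, the bound $\Ord(\eps^{-2})$ is essentially tight even for Lipschitz Hessians \cite{CGT10,CGT18}, whereas the optimal order is $\eps^{-3/2}$ \cite{CDHS}. Trust-region methods that reach this order, possibly up to logarithms, change the acceptance test or the radius update \cite{CRS,HH}, or regularize the model \cite{CRRW,JHZ}. Recently, Jiang, Marumo, Jiang and Takeda \cite[Theorem~4.7]{JMJT} considered exact methods that accept every step with ratio at least one and then keep the radius at least as large as that step. They showed that no such method stays within a constant factor of the optimal complexity as $\eps\downarrow0$. Outside the trust-region family, sharp parameter-free bounds for second-order stationarity are known for cubic regularization \cite{FMT}.

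Under convexity, super-universality is known for the gradient-regularized Newton method \cite{DMN}. It rests on Nesterov's observation that the Hessian of a convex function controls its third derivative \cite{Nes}, which we also use. Accelerated methods have faster convex rates \cite{MS,JZJY}.

Truncated conjugate gradients (CG) go back to Toint \cite{Toi} and Steihaug \cite{Ste}. The regularizing effect of early stopping is familiar from inverse problems \cite{Han}, and inexact Krylov solves give optimal nonconvex rates for the line-search method Newton-MR \cite{LR}. We borrow residual smoothing \cite{ZW}, adaptive forcing terms \cite{EW}, and the use of the smallest gradient norm seen so far \cite{HH,ZXL}. Canceling a cubic term by looking at both sides of a point appears in \cite{CDHS17}.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Method & Convex & Nonconvex & Local order & Features\\
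\midrule
Super-universal Newton \cite{DMN} & $\eps^{-1/(q-1)}$, $q\le4$ & not established & superlinear & regularized, exact\\
Basic method \cite{Sir} & $\eps^{-1/(q-1)}$, $q\le3$ & $\eps^{-2}$ & $q-1$ & classical, inexact\\
UniCAT \cite{Sir} & $\eps^{-1/(q-1)}$, $q\le3$ & $\eps^{-q/(q-1)}$ & $q-1$ & modified ratio, exact\\
\midrule
Variant F (this work) & $\eps^{-1/(q-1)}$, $q\le4$ & as in \cite{Sir} & as in \cite{Sir} & basic method of \cite{Sir}\\
Variant T (this work) & $\eps^{-1/(q-1)}$, $q\le4$ & $\eps^{-q/(q-1)}$ & $q-1$ & classical, truncated CG\\
\bottomrule
\end{tabular}
\caption{Orders of the iteration bounds. The nonconvex and local columns refer to $q\in[2,3]$. Local order $1$ stands for Q-superlinear convergence.}
\end{table}

\paragraph{Literature gap}
We know of no earlier proof that the classical ratio and radius update, applied to the unregularized model, can give the optimal nonconvex rate without problem constants. Nor was it known how much smoothness the basic method exploits on convex problems.

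\paragraph{Contributions}
First, Theorem~\ref{thm:F} extends the convex theorem of \cite{Sir} from $q\in[2,3]$ to $q\in[2,4]$, for the same algorithm and the same inexactness condition.

Second, Theorems~\ref{thm:ncvx}, \ref{thm:cvx} and~\ref{thm:local} show that the basic method with truncated steps is universal in all three regimes and super-universal under convexity. For Lipschitz Hessians its leading nonconvex term is $C(f(x_0)-f_\star)\sqrt L\,\eps^{-3/2}$, which matches the lower bound of \cite{CDHS}. Hence the obstructions in \cite{CGT10,JMJT} do not survive truncation. The result allows inexact solves, covers second-order stationarity, and needs no bound on the Hessian. The textbook Steihaug--Toint method with a constant relative tolerance loses only a logarithmic factor in fixed dimension (Corollary~\ref{cor:textbook}).

Third, Theorem~\ref{thm:lower} gives matching convex lower bounds and shows that the rate $\eps^{-1/(q-1)}$ fails for every $q>4$. With exact solves and the standard radius rule, the worst-case exponent is therefore exactly
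\[
\frac1{\min\{q,4\}-1}\qquad\text{for every }q\ge2 .
\]

\paragraph{Limitations}
The convex rates are sharp for the basic method, but slower than accelerated rates. In the nonconvex regime we gain nothing from $q>3$, although a proximal Newton method reaches $\tilde\Ord(\eps^{-4/3})$ when the Hessian and third derivative are Lipschitz \cite{HZ}. Our lower bounds concern the standard radius rule, their test functions depend on $\eps$, and for $q>4$ they assume exact solves.

\section{Algorithmic framework}

We write $g_k=\nabla f(x_k)$, $H_k=\nabla^2f(x_k)$, $F_k=f(x_k)-f_\star$ and $H[s]^2=\ip{Hs}{s}$. The predicted decrease and its optimal value are
\[
p_k(s):=-\ip{g_k}{s}-\tfrac12H_k[s]^2,\qquad p_k^\star:=\max_{\|s\|\le\Delta_k}p_k(s).
\]

\begin{algorithm}[h]
\caption{Basic trust-region method}\label{alg}
\begin{algorithmic}[1]
\Require $x_0$, $\Delta_0>0$, $0<\eta_1\le\eta_2<1$, $0<\gamma_1\le\gamma_2<1\le\gamma_3$.
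\For{$k=0,1,2,\dots$}
\State Compute $s_k$ with $\|s_k\|\le\Delta_k$ by Variant F or Variant T.
\State Set $\rho_k=\bigl(f(x_k)-f(x_k+s_k)\bigr)/p_k(s_k)$.
\State Set $x_{k+1}=x_k+s_k$ if $\rho_k\ge\eta_1$ (a \emph{successful} iteration), and $x_{k+1}=x_k$ otherwise.
\State Choose $\Delta_{k+1}/\Delta_k$ in $[\gamma_1,\gamma_2]$ if $\rho_k<\eta_1$, in $[\gamma_2,1]$ if $\eta_1\le\rho_k<\eta_2$, and in $[1,\gamma_3]$ if $\rho_k\ge\eta_2$.
\EndFor
\end{algorithmic}
\end{algorithm}

\paragraph{Variant F: fractional decrease}
Stop if $g_k=0$. Otherwise take any feasible step with $p_k(s_k)\ge\kappa p_k^\star$, where $\kappa\in(0,1]$ is fixed. This is Variant~I of \cite{Sir}, with $\kappa=1/(1+\bar\tau)$. It includes exact solves.

\paragraph{Variant T: truncated steps}
Fix $\kappa\in(0,\frac12]$ and $\theta\in(0,\frac14]$. A feasible step $s$ is \emph{$\zeta$-truncated} if
\begin{align}
-\ip{g_k}{s}&\ge\max\{0,H_k[s]^2\},\tag{T1}\\
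p_k(s)&\ge\kappa\zeta\|s\|,\tag{T2}\\
\|s\|=\Delta_k\quad&\text{or}\quad\|g_k+H_ks\|\le\zeta.\tag{T3}
\end{align}
Condition (T2) excludes the long steps with almost no predicted decrease on which the slow examples of \cite{CGT10,JMJT} rely. Condition (T1) implies
\begin{equation}\label{eq:T1}
\max\{0,H_k[s]^2\}\le-\ip{g_k}{s}\le2p_k(s).
\end{equation}

Put $\lambda_k=0$ in the \emph{first-order version}, and $\lambda_k=\max\{0,-\lambda_{\min}(H_k)\}$ in the \emph{second-order version}. Define
\[
\chi_k:=\max\{\|g_k\|,\lambda_k\Delta_k\},\qquad\omega_k:=\min_{j\le k}\chi_j,
\]
and stop if $\chi_k=0$. The tolerance $\zeta_k$ depends on a reference value $\hat\omega$, initially $\omega_0$.
\begin{itemize}
\item If $\omega_k>\gamma_1^4\hat\omega$, the iteration is \emph{regular} and $\zeta_k=\theta\omega_k$.
\item Otherwise it is \emph{accurate}. We set $\zeta_k=\min\{\theta\omega_k,\omega_k^2\}$ and replace $\hat\omega$ by $\omega_k$.
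\end{itemize}
Accurate iterations serve only to obtain the local rate.

If $\lambda_k\Delta_k>\|g_k\|$, let $s_k$ be an eigenvector for $\lambda_{\min}(H_k)$ with $\|s_k\|=\Delta_k$ and $\ip{g_k}{s_k}\le0$. This step is $\zeta_k$-truncated, because $p_k(s_k)\ge\frac12\chi_k\Delta_k$. Otherwise let $s_k$ be any $\zeta_k$-truncated step; then $\zeta_k<\|g_k\|$, so $s_k\ne0$. In both cases $p_k(s_k)>0$. Thus, in both variants, $\rho_k$ is well defined and $F_k$ is nonincreasing.

\paragraph{Computing truncated steps}
Apply CG to $H_ks=-g_k$ from $s^0=0$. Denote its residuals by $r^i=g_k+H_ks^i$, its directions by $d^i$, and its step sizes by $\alpha_i=\|r^i\|^2/H_k[d^i]^2$. As in \cite{Ste,Toi}, if $H_k[d^i]^2\le0$ or $\|s^i+\alpha_id^i\|\ge\Delta_k$, return the point $s^i+\tau d^i$, $\tau>0$, on the boundary. Before each CG step, apply one of two stopping tests.
\begin{itemize}
\item \emph{Plain test.} If $\|r^i\|\le\zeta$, return $s^i$.
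\item \emph{Smoothed test.} If $r^i=0$, return $s^i$. Otherwise, if $\sigma_i\le\zeta$, return $\bar s^i$, where
\[
\sigma_i:=\Bigl(\sum_{l\le i}\|r^l\|^{-2}\Bigr)^{-1/2},\qquad\bar s^i:=\sigma_i^2\sum_{l\le i}\frac{s^l}{\|r^l\|^2}.
\]
\end{itemize}
Smoothing requires one extra vector and no extra Hessian-vector product.

\begin{lemma}[CG produces truncated steps]\label{lem:cg}
The returned step is $\zeta$-truncated, with $\kappa=\frac12$ for the smoothed test and $\kappa=1/(2\sqrt n)$ for the plain test.
\end{lemma}

\begin{proof}
We use the standard CG identities. The residuals are orthogonal, the directions are $H_k$-conjugate, and
\[
d^l=-\|r^l\|^2\sum_{j\le l}\frac{r^j}{\|r^j\|^2},\qquad\text{so that}\qquad-\ip{g_k}{d^l}=\|r^l\|^2=\sigma_l\|d^l\|.
\]
The point $\bar s^i$ is a convex combination of $s^0,\dots,s^i$. It is therefore feasible, and by orthogonality its residual has norm $\sigma_i$. This gives (T3) in all cases.

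Every output has the form $s=\sum_l\tau_ld^l$, where $l$ runs over indices at which the stopping test failed, $\tau_l\ge0$, and $\tau_lH_k[d^l]^2\le\|r^l\|^2$. Hence
\[
H_k[s]^2=\sum_l\tau_l^2H_k[d^l]^2\le\sum_l\tau_l\|r^l\|^2=-\ip{g_k}{s},
\]
which is (T1). By \eqref{eq:T1},
\[
p_k(s)\ge\tfrac12\sum_l\sigma_l\|\tau_ld^l\|\ge\tfrac12\bigl(\min_l\sigma_l\bigr)\|s\|.
\]
For the smoothed test $\sigma_l>\zeta$. For the plain test $\sigma_l>\zeta/\sqrt{l+1}\ge\zeta/\sqrt n$. This proves (T2).
\end{proof}

\section{Assumptions and preliminaries}

\begin{assumption}[Smoothness of order $q$]\label{ass:smooth}
There are $q\in[2,4]$ and $L>0$ such that, for all $x,y$,
\[
\|\nabla^2f(x)-\nabla^2f(y)\|\le L\|x-y\|^{q-2}\ \text{ if }q\le3,\qquad
\|\nabla^3f(x)-\nabla^3f(y)\|\le L\|x-y\|^{q-3}\ \text{ if }q>3.
\]
\end{assumption}

\begin{assumption}[Convex regime]\label{ass:cvx}
The function $f$ is convex, its set of minimizers $X_\star$ is nonempty, and $D:=\sup\{\operatorname{dist}(x,X_\star):f(x)\le f(x_0)\}<\infty$.
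\end{assumption}

Fix $x$ and let $g=\nabla f(x)$ and $H=\nabla^2f(x)$. Put $T=0$ if $q\le3$ and $T=\nabla^3f(x)$ if $q>3$. Under Assumption~\ref{ass:smooth}, Taylor's formula gives
\begin{align}
\|\nabla^2f(x+s)-H-T[s]\|&\le L\|s\|^{q-2},\label{eq:E2}\\
\|\nabla f(x+s)-g-Hs-\tfrac12T[s]^2\|&\le L\|s\|^{q-1},\label{eq:E1}\\
|f(x+s)-f(x)-\ip gs-\tfrac12H[s]^2-\tfrac16T[s]^3|&\le L\|s\|^{q}.\label{eq:E0}
\end{align}

Let $\mathcal S_K$ be the set of successful iterations among $0,\dots,K-1$. The radius update gives $\Delta_K\le\Delta_0\gamma_3^{|\mathcal S_K|}\gamma_2^{K-|\mathcal S_K|}$, and hence the usual estimate
\begin{equation}\label{eq:count}
K\le\Bigl(1+\frac{\log\gamma_3}{|\log\gamma_2|}\Bigr)|\mathcal S_K|+\frac{\log_+(\Delta_0/\Delta_K)}{|\log\gamma_2|}.
\end{equation}

In Sections~\ref{sec:F} and~\ref{sec:T}, the letter $C$ denotes constants that depend only on $\kappa$, $\theta$ and the parameters $\eta_i,\gamma_i$. Constants hidden in $\Ord(\cdot)$ may also depend on $f$, $x_0$ and $\Delta_0$.

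\section{A super-universal mechanism for the convex regime}\label{sec:F}

\subsection{Accuracy of the quadratic model}

The model ignores the cubic term $T[s]^3$. For convex functions, this term costs only a small fraction of the linear decrease.

\begin{lemma}[Relative model accuracy]\label{lem:key}
Let Assumption~\ref{ass:smooth} hold, and suppose that $q\le3$ or that $f$ is convex. Let $s$ satisfy $a:=-\ip gs\ge0$ and $p:=a-\frac12H[s]^2\ge0$. Then
\begin{align}
f(x)-f(x+s)&\ge p-\frac at-2tL\|s\|^q&&\text{for all }t\ge1,\label{eq:keyf}\\
\|\nabla f(x+s)-g-Hs\|&\le\frac{\max\{0,H[s]^2\}}{2r}+2Lr^{q-1}&&\text{for all }r>0\text{ with }r\ge\|s\|.\label{eq:keyg}
\end{align}
\end{lemma}

\begin{proof}
For $q\le3$ both bounds follow from \eqref{eq:E1} and \eqref{eq:E0}. Let $f$ be convex. Apply \eqref{eq:E0} to $s$ and to $-ts$, with weights $t^3$ and $1$. The cubic terms cancel, and
\[
t^3\bigl(f(x+s)-f(x)\bigr)+\bigl(f(x-ts)-f(x)\bigr)\le t(t+1)(a-tp)+(t^3+t^q)L\|s\|^q.
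\]
By convexity, $f(x-ts)-f(x)\ge ta$. Division by $t^3$ gives \eqref{eq:keyf}, since $q\le4$.

For a unit vector $v$, convexity and \eqref{eq:E2} give
\[
0\le\nabla^2f(x\pm rv)[s]^2\le H[s]^2\pm rT[v,s,s]+Lr^q.
\]
Thus $\|T[s]^2\|\le H[s]^2/r+Lr^{q-1}$, and \eqref{eq:keyg} follows from \eqref{eq:E1}.
\end{proof}

The next lemma extends the function-gap estimate of \cite{Sir} to $q\le4$. As there, we test the model along the direction to a minimizer.

\begin{lemma}[Function-gap model decrease]\label{lem:md}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:cvx} hold. If $0<\ell\le\min\{D,\Delta_k\}$ and $4L\ell^{q-1}\le F_k/D$, then $p_k^\star\ge F_k\ell/(8D)$.
\end{lemma}

\begin{proof}
Let $x^\star$ be the projection of $x_k$ onto $X_\star$, and put $d=(\ell/D)(x^\star-x_k)$, $a=-\ip{g_k}{d}$ and $h=H_k[d]^2$. Then $\|d\|\le\ell$. Convexity gives $f(x_k+d)\le f(x_k)$ and $a\ge F_k\ell/D\ge4L\ell^q$.

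Since $\nabla^2f(x_k+d)\succeq0$, \eqref{eq:E2} yields $T[d]^3\ge-h-L\ell^q$. Therefore, by \eqref{eq:E0},
\[
0\ge f(x_k+d)-f(x_k)\ge-a+\tfrac13h-\tfrac76L\ell^q.
\]
Hence $h\le4a$, and $p_k^\star\ge p_k(d/4)=a/4-h/32\ge a/8$.
\end{proof}

\subsection{Super-universality of Variant F}

\begin{theorem}[Variant F under convexity]\label{thm:F}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:cvx} hold, with any $q\in[2,4]$. Then Variant~F reaches $F_k\le\eps$ after at most
\[
C\Bigl(\frac{LD^q}{\eps}\Bigr)^{1/(q-1)}+\Ord\bigl(\log(1/\eps)\bigr)\qquad(\eps\downarrow0)
\]
iterations.
\end{theorem}

\begin{proof}
Set $c=\kappa^2(1-\eta_2)^2/256$ and define the nondecreasing functions
\[
\ell(F):=\min\Bigl\{D,\Bigl(\frac{cF}{LD}\Bigr)^{1/(q-1)}\Bigr\},\qquad\delta(F):=\min\{\Delta_0,\gamma_1\ell(F)\}.
\]
We first show that $\Delta_k\le\ell(F_k)$ implies $\rho_k\ge\eta_2$. Write $p=p_k(s_k)$ and $a=-\ip{g_k}{s_k}$. Since $p>0$, we have $0\le H_k[s_k]^2\le2a$. Thus $p_k^\star\ge p_k(s_k/2)\ge a/4$, and so $a\le4p/\kappa$. Lemma~\ref{lem:md} gives $p\ge\kappa F_k\Delta_k/(8D)$. With $t=8/(\kappa(1-\eta_2))$, each of the two error terms in \eqref{eq:keyf} is then at most $\frac12(1-\eta_2)p$. This proves the claim.

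The radius can therefore decrease only when $\Delta_k>\ell(F_k)$. By induction, $\Delta_k$ and $\Delta_{k+1}$ are both at least $\delta(F_k)$. Lemma~\ref{lem:md} with $\ell=\delta(F_k)$ shows that a successful iteration satisfies
\[
F_k-F_{k+1}\ge\frac{\eta_1\kappa}{8D}F_k\,\delta(F_k).
\]
Consequently, at most $16D/(\eta_1\kappa\,\delta(2^i\eps))$ successful iterations have $F_k\in(2^i\eps,2^{i+1}\eps]$. We sum over $0\le i\le\log_2(F_0/\eps)$, using
\[
\frac D{\delta(F)}\le\frac D{\Delta_0}+\frac1{\gamma_1}+\frac1{\gamma_1}\Bigl(\frac{LD^q}{cF}\Bigr)^{1/(q-1)}.
\]
This bounds $|\mathcal S_K|$ by the stated quantity whenever $F_{K-1}>\eps$. For such $K$ we also have $\Delta_K\ge\delta(\eps)$, so \eqref{eq:count} completes the proof.
\end{proof}

\section{Analysis of the truncated trust-region method}\label{sec:T}

\subsection{A common mechanism for both global regimes}

In this subsection Assumption~\ref{ass:smooth} holds, and either $q\le3$ or $f$ is convex. Define
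\[
r(\omega):=\Bigl(\frac{\kappa\theta(1-\eta_2)^2}{16}\cdot\frac\omega L\Bigr)^{1/(q-1)},\qquad
\Dl(\omega):=\min\Bigl\{\Delta_0\Bigl(\frac\omega{\omega_0}\Bigr)^{1/4},\ \gamma_1^2r(\omega)\Bigr\}.
\]
Both functions are increasing. Since $1/(q-1)>1/4$, we have $\Dl(\eps)=\gamma_1^2r(\eps)$ for all sufficiently small $\eps$.

\begin{lemma}[One truncated step]\label{lem:step}
Let $\omega>0$, and let $s_k\neq0$ be $\theta\omega$-truncated.
\begin{itemize}
\item[(i)] If $\Delta_k\le r(\omega)$, then $\rho_k\ge\eta_2$.
\item[(ii)] If $0<\delta\le\min\{\Delta_k,r(\omega)\}$ and $p_k(s_k)<\kappa\theta\omega\delta$, then $\|s_k\|<\Delta_k$ and $\|\nabla f(x_k+s_k)\|\le\omega/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $p=p_k(s_k)$ and $r=r(\omega)$.

(i) By (T2), $L\|s_k\|^q\le Lr^{q-1}\|s_k\|\le(1-\eta_2)^2p/16$. Apply \eqref{eq:keyf} with $t=4/(1-\eta_2)$ and use \eqref{eq:T1}. Each error term is at most $\frac12(1-\eta_2)p$.

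(ii) By (T2), $\|s_k\|<\delta\le\Delta_k$. Hence (T3) gives $\|g_k+H_ks_k\|\le\theta\omega$. By \eqref{eq:keyg} and \eqref{eq:T1},
\[
\|\nabla f(x_k+s_k)\|\le\theta\omega+\frac pr+2Lr^{q-1}\le\Bigl(\frac14+\frac18+\frac1{64}\Bigr)\omega\le\frac\omega2.\qedhere
\]
\end{proof}

\begin{lemma}[Lower bound on the radii]\label{lem:radius}
In Variant~T, $\min\{\Delta_k,\Delta_{k+1}\}\ge\Dl(\omega_k)$ for every iteration $k$.
\end{lemma}

\begin{proof}
Since $\Delta_0\ge\Dl(\omega_0)$ and $\omega_k$ is nonincreasing, it suffices to bound $\Delta_{k+1}$.

Suppose that no regular iteration $j\le k$ has $\rho_j<\eta_2$. Let $m$ be the number of accurate iterations up to $k$. Then $\Delta_{k+1}\ge\gamma_1^m\Delta_0$ and $\omega_k\le\gamma_1^{4m}\omega_0$, which proves the claim.

Otherwise let $j\le k$ be the last regular iteration with $\rho_j<\eta_2$, and let $m$ be the number of accurate iterations in $(j,k]$. Lemma~\ref{lem:step}(i) gives $\Delta_j>r(\omega_j)$, so $\Delta_{k+1}\ge\gamma_1^{m+1}r(\omega_j)$. This suffices if $m\le1$. If $m\ge2$, then $\omega_k\le\gamma_1^{4(m-1)}\omega_j$. Hence $r(\omega_k)\le\gamma_1^{m-1}r(\omega_j)$, and again $\Delta_{k+1}\ge\gamma_1^2r(\omega_k)$.
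\end{proof}

Call a successful regular iteration \emph{long} if $p_k(s_k)\ge\kappa\theta\omega_k\Dl(\omega_k)$, and \emph{short} otherwise. A long iteration satisfies
\begin{equation}\label{eq:long}
F_k-F_{k+1}\ge\eta_1\kappa\theta\,\omega_k\Dl(\omega_k).
\end{equation}

\begin{lemma}[Only long iterations matter]\label{lem:long}
Let $K\ge1$ and $\omega_{K-1}>\eps$, and let $N_K$ be the number of long iterations before $K$. Then
\[
K\le C\Bigl(N_K+1+\log\frac{\omega_0}\eps+\log_+\frac{\Delta_0}{\Dl(\eps)}\Bigr).
\]
\end{lemma}

\begin{proof}
The number $A$ of accurate iterations before $K$ is at most $\log(\omega_0/\eps)/(4|\log\gamma_1|)$.

Let $k<k'<K$ be consecutive successful iterations that are both short. By Lemmas~\ref{lem:step}(ii) and~\ref{lem:radius}, $\|g_{k'}\|=\|g_{k+1}\|\le\omega_k/2$ and $\|s_{k'}\|<\Delta_{k'}$. So $s_{k'}$ is not an eigenvector step, and
\[
\omega_{k'}\le\chi_{k'}=\|g_{k'}\|\le\omega_k/2.
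\]
There are thus at most $\log_2(\omega_0/\eps)$ such pairs. Every other short iteration is either the last element of $\mathcal S_K$, or its successor in $\mathcal S_K$ is long or accurate. Therefore
\[
|\mathcal S_K|\le2(N_K+A)+\log_2(\omega_0/\eps)+1.
\]
Now apply \eqref{eq:count} with $\Delta_K\ge\Dl(\eps)$.
\end{proof}

\subsection{Optimal complexity in the nonconvex regime}

\begin{theorem}[Variant T without convexity]\label{thm:ncvx}
Let Assumption~\ref{ass:smooth} hold with $q\in[2,3]$. As $\eps\downarrow0$, the first index $K$ with $\chi_K\le\eps$ satisfies
\[
K\le C\,F_0\,L^{1/(q-1)}\,\eps^{-q/(q-1)}+\Ord\bigl(\log(1/\eps)\bigr).
\]
In particular $\|\nabla f(x_K)\|\le\eps$. In the second-order version, for all sufficiently small $\eps$, also
\[
\lambda_{\min}\bigl(\nabla^2f(x_K)\bigr)\ge-C\,L^{1/(q-1)}\eps^{(q-2)/(q-1)}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:long}, at most $F_0/(\eta_1\kappa\theta\,\eps\Dl(\eps))$ long iterations have $\omega_k>\eps$. Insert $\Dl(\eps)=\gamma_1^2r(\eps)$ and apply Lemma~\ref{lem:long}. For the last claim, Lemma~\ref{lem:radius} gives $\lambda_K\le\eps/\Delta_K\le\eps/\Dl(\eps)$.
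\end{proof}

With the smoothed test, $C$ is independent of the dimension. For $q=3$, a suitable choice of $\eps$ shows that the second-order version reaches $\|g_k\|\le\eps_g$ and $H_k\succeq-\eps_HI$ within $\Ord(\max\{\eps_g^{-3/2},\eps_H^{-3}\})$ iterations.

The tolerance of Variant~T can be simplified further at the price of a logarithm.

\begin{corollary}[The textbook Steihaug--Toint method]\label{cor:textbook}
Let Assumption~\ref{ass:smooth} hold with $q\in[2,3]$, and let $\nabla f$ be bounded on $\{f\le f(x_0)\}$. Run Algorithm~\ref{alg} with truncated CG and the plain test $\|r^i\|\le\theta\|g_k\|$, where $\theta\in(0,\frac14]$. Then $\|g_k\|\le\eps$ is reached within $\Ord(\eps^{-q/(q-1)}\log(1/\eps))$ iterations. The hidden constant may depend on $n$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cg}, Lemma~\ref{lem:step} applies with $\omega=\|g_k\|$. While $\|g_k\|>\eps$, part~(i) keeps the radius at least $\delta=\min\{\Delta_0,\gamma_1r(\eps)\}$. By part~(ii), each successful iteration either lowers $f$ by at least $\eta_1\kappa\theta\eps\delta$ or halves $\|g_k\|$. There are $\Ord(\eps^{-q/(q-1)})$ iterations of the first kind. Each uninterrupted run of the second kind has length $\Ord(\log(1/\eps))$. Now use \eqref{eq:count}.
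\end{proof}

\subsection{Super-universal complexity in the convex regime}

\begin{theorem}[Variant T under convexity]\label{thm:cvx}
Let Assumptions~\ref{ass:smooth} and~\ref{ass:cvx} hold, with any $q\in[2,4]$. Up to an additive term $\Ord(\log(1/\eps))$, as $\eps\downarrow0$, Variant~T reaches
\[
\|g_k\|\le\eps\ \text{ within }\ CD\Bigl(\frac L\eps\Bigr)^{1/(q-1)}\text{ iterations},\qquad
F_k\le\eps\ \text{ within }\ C\Bigl(\frac{LD^q}\eps\Bigr)^{1/(q-1)}\text{ iterations}.
\]
\end{theorem}

\begin{proof}
Here $\chi_k=\|g_k\|$. Convexity gives $F_k\le F_j\le D\|g_j\|$ for $j\le k$, so $F_k\le D\omega_k$. By \eqref{eq:long}, at most $2D/(\eta_1\kappa\theta\,\Dl(2^i\eps))$ long iterations have $\omega_k\in(2^i\eps,2^{i+1}\eps]$. Since $\Dl(2^i\eps)\ge2^{i/4}\Dl(\eps)$, the sum over $i\ge0$ is at most $CD/\Dl(\eps)$. Lemma~\ref{lem:long} gives the first bound. The second follows on replacing $\eps$ by $\eps/D$.
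\end{proof}

\subsection{Fast local convergence}

\begin{theorem}[Variant T near a nondegenerate minimizer]\label{thm:local}
Let Assumption~\ref{ass:smooth} hold. Suppose that Variant~T does not terminate and that $x_k\to x_\star$, where $\nabla f(x_\star)=0$ and $\nabla^2f(x_\star)\succ0$. Then the convergence is Q-superlinear, and
\[
\|x_{k+1}-x_\star\|=\Ord\bigl(\|x_k-x_\star\|^{\min\{q-1,2\}}\bigr).
\]
\end{theorem}

\begin{proof}
For large $k$ we have $H_k\succeq\mu I$ with a fixed $\mu>0$, so $\chi_k=\|g_k\|$. By \eqref{eq:T1}, $\|s_k\|\le\|g_k\|/\mu$ and $p_k(s_k)\ge\frac\mu2\|s_k\|^2$. The model error is $o(\|s_k\|^2)$, hence $\rho_k\to1$. Eventually, then, all steps are accepted, the radius does not decrease, and $\|s_k\|<\Delta_k$. By (T3),
\begin{equation}\label{eq:loc}
\|g_{k+1}\|\le\zeta_k+e_k,\qquad e_k:=\|g_{k+1}-g_k-H_ks_k\|=o(\|g_k\|).
\end{equation}
As $\zeta_k\le\|g_k\|/4$, the norms $\|g_k\|$ eventually decrease, and $\omega_k=\|g_k\|$ for large $k$.

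Since $\omega_k\to0$, there are infinitely many accurate iterations. At a sufficiently late one, \eqref{eq:loc} gives $\omega_{k+1}\le\gamma_1^4\omega_k$, so the next iteration is accurate too. Thus $\zeta_k\le\|g_k\|^2$ for all large $k$. Finally, $e_k=\Ord(\|g_k\|^{\min\{q-1,2\}})$ by \eqref{eq:E1}, and $\|g_k\|$ is locally equivalent to $\|x_k-x_\star\|$. Both claims follow from \eqref{eq:loc}.
\end{proof}

\section{Sharpness in the convex regime}

The \emph{standard rule} multiplies the radius by $\gamma_1$, $1$ and $\gamma_3$ in the three cases of Algorithm~\ref{alg}. In this section constants may depend on $q$, $\Delta_0$ and the algorithmic parameters, but not on $\eps$.

\begin{theorem}[Lower bounds]\label{thm:lower}
Use the standard rule with $\eta_1<\eta_2$, $\eta_1\le\frac34$, $\gamma_1\le\frac12$, and any $\gamma_3\ge1$ and $\Delta_0>0$. There are positive constants $c,C,C_4,C_5,\dots$ such that the following hold for all sufficiently small $\eps$.
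\begin{itemize}
\item[(i)] Let $q\in[2,4]$. There are a convex $f\in C^\infty(\R^2)$ and a point $x_0$, with $L,D\le C$, for which reaching $F_k\le\eps$ takes at least $c\,\eps^{-1/(q-1)}$ iterations. This holds for exact solves and for Variant~T with either CG test.
\item[(ii)] There are a convex $f\in C^\infty(\R^n)$, where $n$ is an absolute constant, and a point $x_0$, with $D\le C$ and $\sup\|\nabla^jf\|\le C_j$ for all $j\ge4$. With exact solves, reaching $F_k\le\eps$ takes at least $c\,\eps^{-1/3}$ iterations.
\end{itemize}
\end{theorem}

In both examples the iterates advance along a valley while cycling across it. A \emph{cycle} is a smooth, convex, coercive function $P$ together with points $y_0,y_1,\dots$ whose differences $d_k=y_{k+1}-y_k\ne0$ satisfy
\begin{equation}\label{eq:cycle}
(\nabla^2P(y_k)+I)d_k=-\nabla P(y_k).
\end{equation}
We also require $P(y_k)$, $\|d_k\|$ and $\nabla^2P(y_k)[d_k]^2$ to be independent of $k$. For part (ii), $P$ must be a quartic polynomial, so that its higher derivatives still vanish after rescaling.

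\subsection{A cycle on a convex quartic}

\begin{lemma}\label{lem:quartic}
There is a cycle in which $P$ is a polynomial of degree four.
\end{lemma}

\begin{proof}
Let $m$ be large. Index the coordinates of $\R^m$ modulo $m$, and let $e_i$ be the unit vectors and $\mathbf 1=\sum_ie_i$. For $w\in\R^m$ define the shifts $w^{(j)}_i=w_{i+j}$ and the convex quartic
\[
P_w(y):=\frac14\sum_{j=0}^{m-1}\ip{w^{(j)}}{y}^4.
\]
It is invariant under cyclic shifts of $y$, and
\[
V(w):=\nabla P_w(e_0)+\nabla^2P_w(e_0)(e_1-e_0)=\sum_jv_j\,w^{(j)},\qquad v_j:=w_j^2(3w_{j+1}-2w_j).
\]
We claim that the convex cone generated by $\pm\mathbf 1$ and all the vectors $V(w)$ is $\R^m$.

Suppose not. Then there is $h$ with $\|h\|_\infty=1$, $\ip h{\mathbf 1}=0$ and $\ip h{V(w)}\ge0$ for all $w$. Put $\xi=\frac23$, $b_0=0$, and $b_i=\xi^i$ for $1\le i\le m-1$. For $w=b$, all $v_i$ vanish except $v_{m-1}=\Ord(\xi^{3m})$. Let $t=\pm\xi^{m/4}$. We perturb $b$ in two ways. All $\Ord$-terms have absolute constants, and vectors are measured in the maximum norm.

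\emph{Case $1\le j\le m/2$.} Obtain $w$ from $b$ by multiplying the entries with $j<i\le m-1$ by $1+t$. The only nonzero coefficients are $v_j=2t\xi^{3j}$ and $v_{m-1}=\Ord(\xi^{3m})$. Hence
\[
V(w)=2t\xi^{3j}\bigl(b^{(j)}+\Ord(|t|)\bigr).
\]

\emph{Case $m/2<j\le m-1$.} Let $w=b+te_j$. Since $\xi^j\le t^2$, we have $v_j=-2t^3(1+\Ord(|t|))$ and $v_{j-1}=3t\xi^{2j-2}=\Ord(|t|^5)$. If $j<m-1$, then also $v_{m-1}=\Ord(\xi^{3m})$. All other coefficients vanish. Hence
\[
V(w)=-2t^3\bigl(b^{(j)}+\Ord(|t|)\bigr).
\]

Using both signs of $t$, we get $\ip h{b^{(j)}}=\Ord(m\xi^{m/4})$ for $1\le j\le m-1$. The sum of all $b^{(j)}$ is a multiple of $\mathbf 1$, so $\ip h{b^{(j)}}=\Ord(m^2\xi^{m/4})$ for every $j$. On the other hand,
\[
b^{(j+1)}-\xi b^{(j)}=\xi e_{-j}-\xi^me_{-j-1}.
\]
Choosing $j$ with $|h_{-j}|=1$ gives $\xi-\xi^m=\Ord(m^2\xi^{m/4})$. This is false for large $m$, and the claim is proved.

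By the claim, there are finitely many vectors $w^l$ and weights $\mu_l\ge0$ with
\[
V(e_0)+\sum_l\mu_lV(w^l)+(e_1-e_0)\in\R\mathbf 1.
\]
Let $P$ be the restriction of $P_{e_0}+\sum_l\mu_lP_{w^l}$ to the hyperplane $\ip y{\mathbf 1}=1$, identified isometrically with $\R^{m-1}$. It is coercive, because $P_{e_0}(y)=\frac14\sum_iy_i^4$. With $y_k=e_k$, the last display is \eqref{eq:cycle} for $k=0$. Shift invariance gives all remaining requirements.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1: the valley.} Given a cycle, put $\pi=\|d_0\|^2+\frac12\nabla^2P(y_0)[d_0]^2$. Choose $a>0$ with $a^2/(a^2+\pi)=\eta_1$, and let $R=(a^2+\|d_0\|^2)^{1/2}$. Fix a smooth, convex, coercive function $\psi$ such that $\psi(u)=-u$ on $[-1,3]$ and $\psi''$ has compact support. For real $N\ge1$ define
\[
\Phi_N(u,y):=a^2N\,\psi\Bigl(\frac u{aN}\Bigr)+P(y).
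\]
Consider the iterate $(u,y_k)$ with $0\le u\le2aN$ and radius $R$. The step $(a,d_k)$ has norm $R$ and, by \eqref{eq:cycle}, satisfies the optimality conditions of the subproblem with multiplier $1$. It is therefore the unique exact solution. The actual decrease is $a^2$ and the predicted decrease is $a^2+\pi$. So the ratio equals $\eta_1$, the step is accepted, and the radius stays equal to $R$.

Consequently, once the method is at $(u,y_0)$ with $0\le u\le a$ and radius $R$, the function gap stays at least $a^2N$ for at least $N$ further iterations.

\emph{Step 2: entering the cycle in (i).} Let $P$ be smooth, even and convex on $\R$, with $P''$ supported in $(-1,1)$ and $P'(1)=2$. Then $y_k=(-1)^k$ is a cycle. Start at $(0,1)$ with radius $R'\gamma_1^{-i}$, where $R':=R$ and $i\in\mathbb N$.

The Hessian vanishes at all iterates considered. Hence exact solves and both CG tests return the boundary step along the negative gradient. For radius $tR$, the trial step from $(0,1)$ is $t(a,-2)$, with predicted decrease $tR^2$. The actual decrease is concave in $t$. At $t=1$ it has value $a^2=\eta_1R^2$ and slope $a^2-4$, so it is less than $t\eta_1R^2$ for $t>1$. Thus the first $i$ trials are rejected, and Step~1 applies.

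\emph{Step 3: entering the cycle in (ii).} Take $P$ from Lemma~\ref{lem:quartic}. Put $R'=R/\gamma_3$ if $\eta_2\le\frac34$, and $R'=R$ otherwise. Let $\lambda$ be a large constant, independent of $N$. By the implicit function theorem in the parameter $1/\lambda$, there is $y_{-1}=y_0+\Ord(1/\lambda)$ with
\[
(\nabla^2P(y_{-1})+\lambda I)(y_0-y_{-1})=-\nabla P(y_{-1}).
\]
Define $\ell>0$ by $\ell^2=R'^2-a^2/\lambda^2-\|y_0-y_{-1}\|^2$. Add to $\Phi_N$ the following function of a new variable $z$:
\[
Z(z):=\lambda\ell\Bigl(\frac{z^4}{4\ell^3}-z\Bigr).
\]
Start at $(u,y,z)=(0,y_{-1},0)$ with radius $R'\gamma_1^{-i}$. Let $G$ be the norm of the gradient in $(u,y)$ at this point; it stays bounded as $\lambda\to\infty$.

For a radius $\Delta\ge2R'$, the exact step lies on the boundary and has a multiplier $\lambda'>0$, because $Z''(0)=0\ne Z'(0)$. Its $z$-component is $\lambda\ell/\lambda'$, and its other components have norm at most $G/\lambda'$. For large $\lambda$ we therefore have $z\ge0.9\Delta\ge1.8\ell$, and so $Z(z)\ge0.4\lambda\ell\Delta$. By convexity the other terms decrease by at most $G\Delta$. The objective increases, and the trial is rejected.

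For the radius $R'$, the exact step is $(a/\lambda,\,y_0-y_{-1},\,\ell)$, with multiplier $\lambda$. The variable $z$ contributes $\lambda\ell^2$ to the predicted decrease and $\frac34\lambda\ell^2$ to the actual decrease. The other variables contribute an amount of exact order $1/\lambda$ to the predicted decrease, and the same amount up to $\Ord(\lambda^{-3})$ to the actual decrease. Hence the ratio exceeds $\frac34$ and tends to $\frac34$ as $\lambda\to\infty$. For large $\lambda$ the step is accepted and, by the choice of $R'$, the next radius is $R$. Since $Z'(\ell)=0$, the variable $z$ no longer moves, and Step~1 applies.

\emph{Step 4: rescaling.} Let $\bar q=q$ in (i) and $\bar q=4$ in (ii). Set $N=R'\gamma_1^{-i}/\Delta_0$ and $f(x)=N^{-\bar q}\Phi_N(Nx)$. The run on $f$ with initial radius $\Delta_0$ is the run above, scaled by $1/N$. Its gap stays at least $a^2N^{1-\bar q}$ for at least $N$ iterations. Choose the largest $i$ with $a^2N^{1-\bar q}>\eps$. Then $N\ge\gamma_1(a^2/\eps)^{1/(\bar q-1)}$.

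The initial gap of $\Phi_N$ is $\Ord(N)$, and convex coercive functions grow at least linearly. So the initial sublevel set of $\Phi_N$ has diameter $\Ord(N)$, and $D=\Ord(1)$ for $f$.

In (i), the derivatives of $\Phi_N$ of orders two, three and four are bounded uniformly in $N$. Hence $\Phi_N$ satisfies Assumption~\ref{ass:smooth} with a uniform $L$, and the rescaling preserves $L$. In (ii), $f$ is the sum of $a^2N^{-3}\psi(u/a)$ and a quartic polynomial whose fourth derivative does not depend on $N$. This gives the bounds $C_j$.
\end{proof}

\section{Conclusion and outlook}

The classical ratio test and radius update suffice for universality in the nonconvex, convex and local regimes. What matters is the step: it must predict a decrease proportional to its length, and truncated CG provides this. On convex problems the basic method also benefits from smoothness of the third derivative. With exact solves and the standard radius rule, its worst-case rate improves up to order four and no further.

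Two questions about truncated CG remain open here. One is its worst-case nonconvex exponent for $q>3$. The other is whether it can escape the convex barrier of Theorem~\ref{thm:lower}(ii) for $q>4$.

\end{document}
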